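\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\title{Enumerating combinatorial classes of all rational\\ vector fields on the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dias counted the combinatorial classes of the complex polynomial vector fields of degree $d$, in total and by dimension, and proved that the dimension is asymptotically normal. These are the vector fields with a single pole. We solve the same problems for all rational vector fields on the Riemann sphere, with no restriction on poles, multiple equilibrium points, saddle connections or annuli of periodic orbits.

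We encode the classes by trees of decorated planar maps and determine their generating function, refined by the orders of the poles, the multiplicities of the equilibrium points and the dimension. The hypergeometric formula of Dias is the one-pole case. We then prove that the number of phase portraits of degree $d$ is asymptotic to $Cd^{-7/2}\rho^{-d}$, where $\rho$ is given by an explicit system of equations, and that the dimension of a random class is asymptotically normal.
\end{abstract}

\section{Introduction}

A rational vector field of degree $d$ on the Riemann sphere has $d$ equilibrium points and $d-2$ poles, counted with multiplicity. Up to a M\"obius transformation, the polynomial vector fields are those whose poles all coincide. We put two vector fields in the same \emph{combinatorial class} if an orientation-preserving homeomorphism of the sphere matches their poles, their equilibrium points and their oriented trajectories. For $d\ge3$, let $r_d$ be the number of classes of degree $d$. Let $r_{d,q}$ be the number of those which have real dimension $q$ modulo M\"obius transformations. In the terminology of \cite{D}, finding $r_d$ is the \emph{simplified problem} and finding $r_{d,q}$ is the \emph{complete problem}.

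For one pole, both problems are understood. With the separatrices labelled, Douady, Estrada and Sentenac \cite{DES} counted the structurally stable classes, and Dias \cite{D} counted all classes by dimension and proved a normal limit law. Tomasini \cite{T} removed the labels. For several poles, the structure of the phase portrait is known \cite{KR,DG}, and Fiedler \cite{F} identified the generic portraits with planar multigraphs. We know of no enumeration of all the portraits. There are two new difficulties: bracketings are replaced by planar maps, and annuli of periodic orbits appear.

In this paper we carry out the enumeration for any number of poles. Section \ref{s2} gives the combinatorial model, and Section \ref{s3} its generating function (Theorems \ref{blocks} and \ref{all}). In Section \ref{s4} we extract closed forms, the first of which is that of \cite{D}, and reduce the complete problem to five equations. In Section \ref{s5} we prove that
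\[
r_d=C\,d^{-7/2}\rho^{-d}\bigl(1+O(1/d)\bigr),\qquad C>0
\]
(Theorem \ref{asym}), and that $r_{d,q}/r_d$ is asymptotically normal, with mean and variance linear in $d$ (Theorem \ref{clt}). Section \ref{s6} comments on variants.

Several ideas are borrowed. Distinguished transversals come from \cite{D}, recursion by contracting an edge goes back to Tutte \cite{Tu}, and symmetries are handled as by Liskovets \cite{L} and Otter \cite{O}. The shape of system \eqref{sys} is suggested by the spectral curve of a chain of matrices in an external field \cite{EP}, and Lemma \ref{var} by the theory of dispersionless hierarchies \cite{TT}. No result of these last two theories is used.

\section{Background and Definitions}\label{s2}

A pole of order $n-1$ has $2n$ separatrices, alternately incoming and outgoing. The sectors between them are its \emph{ends}. It is convenient to allow \emph{marked points}, which are regular points treated as poles with $n=1$. We assume that there is at least one pole or marked point. A separatrix either lands at an equilibrium point or is a \emph{saddle connection} between two poles, possibly equal.

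\subsection{Zones}

We use the following standard facts \cite{S,BD,KR,DG}. Removing the separatrices and equilibrium points leaves finitely many \emph{zones}. In a rectifying coordinate, where the field is horizontal and points to the right, each zone is a strip, a half-plane (a sepal zone), a half-infinite cylinder (a center zone) or a finite cylinder (an \emph{annulus}). An equilibrium point of multiplicity $m$ has $2m-2$ sepal zones. Conversely, a surface without boundary glued by translations from finitely many such pieces is a compact Riemann surface with a meromorphic vector field, punctured at the equilibrium points.

\subsection{Transversals}

In each strip, join the right-most end on the lower boundary to the left-most end on the upper boundary. As in \cite{D}, this segment is the \emph{distinguished transversal}. In each upper half-plane draw a \emph{leg}, that is, an unpaired half-edge, at the right-most end. In each lower half-plane draw one at the left-most end.

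The ends used are exactly those which follow a landing separatrix counterclockwise. So the saddle connections, transversals and legs form a graph whose half-edges at each pole correspond to the separatrices, in the same cyclic order. We call it the \emph{transversal graph}.

\subsection{Combinatorial Data Set}

\begin{defi}
A \emph{block} is a connected map with legs on the oriented sphere, with the following structure.
\begin{itemize}
\item Each vertex has a positive even number of half-edges, legs included. They are alternately incoming and outgoing, and each edge joins an outgoing half-edge to an incoming one.
\item Each edge has colour $H$ (saddle connection) or $T$ (transversal).
\item Some faces are declared \emph{annular}. An annular face has no legs and is bounded by $H$-edges only. It is \emph{odd} or \emph{even} according as it lies to the left or to the right of them.
\end{itemize}
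A \emph{combinatorial data set} is a finite family of blocks with a matching between the odd and the even annular faces, such that the resulting graph on the blocks is a tree.
\end{defi}

Along the boundary of a face the direction is reversed at each leg. Hence every face has an even number of legs.

\begin{prop}\label{model}
Combinatorial classes are in bijection with isomorphism classes of combinatorial data sets. A vertex of degree $2n$ is a pole of order $n-1$. A non-annular face with $2m-2$ legs contains one equilibrium point, of multiplicity $m$. If there are $n_H$ edges of colour $H$, $n_T$ of colour $T$, and $n_A$ matched pairs of faces, the class has dimension
\[
q=n_H+2n_T+n_A .
\]
\end{prop}

\begin{proof}
The transversals cut each strip into two half-strips. Every half-strip or half-plane has two unbounded sides, which are landing separatrices, so these pieces are glued in cycles. Each cycle, together with its equilibrium point, is a disc with one leg for each sepal zone. The other components of the complement of the edges are center zones and annuli. Hence the components of the transversal graph are blocks, joined by the annuli, and they form a tree because the surface is a sphere. This data set is a topological invariant.

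Conversely, take a data set. Call the sector which follows an outgoing half-edge counterclockwise an upper end, and the other sectors lower ends. Each $H$-edge links two upper ends and two lower ends, so the ends form chains and cycles. The cycles are the faces without legs bounded by $H$-edges. An upper chain terminates with an outgoing half-edge, and a lower chain begins with an incoming one. This half-edge is a leg or part of a $T$-edge.

Give the $H$-edges positive lengths such that matched faces have equal perimeters. This is done by rescaling the blocks one at a time along the tree. Attach a half-plane to the chain of each leg, a strip between the two chains of each $T$-edge, a finite cylinder between matched faces, and a half-infinite cylinder to each other cycle. The vector field obtained has the given transversal graph. Its surface is a connected sum of spheres along a tree, hence a sphere.

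Every vector field with this data set arises in this way. So two such fields have their zones glued in the same pattern. Homeomorphisms between corresponding separatrices extend over the zones by interpolation along horizontal lines, and then over the punctures. This gives an equivalence.

Finally, the parameters are the $n_H$ lengths, subject to $n_A$ independent equations, and a height and a shear for each strip and each annulus. They determine the field up to M\"obius transformations, and the field determines them up to a discrete choice.
\end{proof}

Without marked points we have $n_A\le n_H$ and $n_H+n_T\le 2(d-2)$, so $q\le4(d-2)$.

\section{Setup of the Map Problem}\label{s3}

\subsection{Recursion Equations}

Give the weight $g_n$ to a vertex of degree $2n$, the weight $w_m$ to a non-annular face with $2m-2$ legs, $y$ to an annular face, and $h$, $s$ to the edges of colour $H$, $T$. Let
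\[
2F=\sum_{\text{blocks}}\frac{\text{weight}}{|\Aut|}.
\]
Subscripts on $F$ denote partial derivatives.

Consider a planar map in which all vertices have even degree and all faces have an even number of legs. Joining the legs of each face to a new vertex gives an Eulerian map, whose faces have exactly two proper $2$-colourings. Hence the map can be directed in exactly two ways, and $F$ counts \emph{undirected} blocks. For $n\ge1$, the series $W_n=2nF_{g_n}$ counts undirected blocks rooted at a half-edge of an unweighted vertex of degree $2n$. Put $W_0=w_1+y$.

Mark an $H$-edge, orient it and contract it. If it is not a loop, two vertices merge. If it is a loop, the block splits into two rooted blocks, with root degrees even by parity. Either may be empty, with one face of weight $w_1$ or $y$. Faces keep their weights, and both operations are reversible. Therefore
\[
2F_h=\sum_{i,j\ge1}g_ig_jW_{i+j-1}+\sum_{i,j\ge0}g_{i+j+1}W_iW_j .
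\]
Put
\[
V(X)=\sum_{n\ge1}\frac{g_nX^{2n}}{2n},\qquad G(A)=\sum_{m\ge1}w_mA^{1-2m},\qquad
\mathcal M(X)=V'(X)+\sum_{n\ge0}W_nX^{-2n-1},
\]
and let $\Res$ denote the formal residue. The recursion says that $F_h=\frac16\Res\mathcal M^3dX$, so
\begin{equation}\label{rec}
\partial_hW_n=n\Res \mathcal M^2\,\partial_{g_n}\mathcal M\,dX\qquad(n\ge1).
\end{equation}
Together with $W_0$, this determines the $W_n$ from their values at $h=0$.

\subsection{The Generating Function of Blocks}

We work with power series in the $g_n$, the $w_m$ and $y$ whose coefficients are Laurent polynomials in $p$ over $\mathbb Q[h,s]$. The symbols $[\,\cdot\,]_+$, $[\,\cdot\,]_0$, $[\,\cdot\,]_-$ select the positive, zero and negative powers of $p$. For forms we put $[U\,dp]_\pm=[U]_\pm dp$. The system
\begin{equation}\label{sys}
\begin{gathered}
K=[V'(X)]_+,\qquad L=[G(A)]_-,\qquad B=p-hK+sL,\\
X=p+(h+s)L+hy[1/B]_-,\qquad A=p-(h+s)K+sy[1/B]_+
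\end{gathered}
\end{equation}
has a unique solution, found by iteration, and it is odd in $p$. Put $M=K+L+y[1/B]_-$ and $N=M-y/B$. Then
\begin{equation}\label{rel}
X=B+hM,\qquad B=A+sN,\qquad [M-V'(X)]_+=0,\qquad [N-G(A)]_-=0 .
\end{equation}

\begin{lem}\label{var}
Let $\delta$ be a derivation in the variables $g_n,w_m,y,h$, and let $\Omega_\delta=\delta M\,dX-\delta X\,dM$. Then
\[
\Omega_\delta=\bigl[(\delta V')(X)\,dX\bigr]_++\Bigl[(\delta G)(A)\,dA+\delta y\,\frac{dB}B-\delta h\,M\,dM\Bigr]_- .
\]
\end{lem}

\begin{proof}
The series $M-V'(X)$ and $\delta X$ have only negative powers of $p$, which gives the positive part. Substituting $X=B+hM$, $M=N+y/B$ and $B=A+sN$ in turn gives
\begin{equation}\label{om}
\Omega_\delta=\delta N\,dA-\delta A\,dN+\delta y\,dB/B-\delta h\,M\,dM .
\end{equation}
Since $A$ and $N-G(A)$ have only positive powers, this gives the negative part.
\end{proof}

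\begin{theo}\label{blocks}
For $n\ge1$ we have $W_n=\Res X^{2n}M\,dX$. Moreover
\[
F_{w_1}=[S]_0,\qquad F_y=[S]_0+w_1-J,
\]
where $J=s^{-1}\Res B\log(B/A)\,dA$ and
\[
S=V(X)-\frac h2M^2-\frac s2N^2-y\log\frac Bp-w_1\log\frac Ap+\sum_{m\ge2}\frac{w_mA^{2-2m}}{2m-2}.
\]
\end{theo}

\begin{proof}
By \eqref{rel}, $M=V'(X)+\sum_{n\ge0}\widehat W_nX^{-2n-1}$ with $\widehat W_n=\Res X^{2n}M\,dX$, and
\[
\widehat W_0=\Res M\,dB=\Res N\,dA+y=w_1+y .
\]
The form $\Omega_\delta$ is $dX$ times the variation of $M$ at fixed $X$. So Lemma \ref{var} gives
\[
\partial_h\widehat W_n=-\tfrac12\Res X^{2n}\,d[M^2]_-=\tfrac12\Res M^2\,d[X^{2n}]_+=n\Res M^2\,\Omega_{g_n},
\]
which is \eqref{rec}.

If $h=s=y=0$, then $\widehat W_n=w_{n+1}=W_n$. Hence $\widehat W_n=W_n$ whenever $s=y=0$. For $y=0$ both series depend on $h,s$ only through $h+s$, so they agree whenever $y=0$. For $h=0$ and $n\ge1$ neither depends on $y$: there are no annular faces, while $X=B$, $[1/B]_+=0$ and $M=K+L+y/X$. So they agree at $h=0$, and \eqref{rec} proves the first formula.

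Lemma \ref{var} now gives
\begin{equation}\label{mixed}
2nF_{g_nw_1}=\Res X^{2n}[dA/A]_-=[X^{2n}]_0,\qquad 2nF_{g_ny}=\Res X^{2n}[dB/B]_- .
\end{equation}
Let $\delta h=0$. The variations of $X,B,A$ contribute $(V'(X)-M)\delta X+(N-G(A))\delta A$ to $\delta S$, and this has no constant term. So $[S]_0$ may be differentiated with $X,B,A$ held fixed. In particular $\partial_{g_n}[S]_0=F_{g_nw_1}$. Integration by parts and \eqref{om} give
\begin{equation}\label{dJ}
\delta J=\Res\bigl(1+\log(B/A)\bigr)\bigl(\Omega_\delta-\delta y\,dB/B\bigr).
\end{equation}
Hence $2n\,\partial_{g_n}J=-\Res X^{2n}[dB/B-dA/A]_-$, that is, $\partial_{g_n}J=F_{g_nw_1}-F_{g_ny}$. When all $g_n$ vanish we have $F=0$, $A=p$, $B=p+sG(p)$, $[S]_0=0$ and $J=w_1$. This proves the last two formulas.
\end{proof}

\subsection{Gluing the Blocks}

Give each annulus the weight $\alpha$. Let $r$ be the sum of the weights of all combinatorial classes, each counted once. A \emph{branch} is a data set in which one annular face, of prescribed parity, is left unmatched. This face has weight $\alpha$ and its block is the \emph{root block}. Reversing all directions shows that the parity does not affect the count. From now on we substitute for $y$ the generating function of the isomorphism classes of branches.

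Let $\psi_k$ raise each of $g_n,w_m,h,s,\alpha$ to the power $k$. Put $g_n^{(k)}=g_{kn}$ and $w_m^{(k)}=w_{k(m-1)+1}$. Let $v,v'$ run over the $g_n$ and $w_m$, and let $\varphi$ be Euler's function. Define
\begin{gather*}
E_0=\sum_{k\ge2}\frac{\varphi(k)}k\sum_vv^{(k)}\psi_k(F_{vy}),\qquad
E_1=\sum_{k\ge2}\frac{\varphi(k)}k\,\psi_k(F_{yy}),\\
E_2=\sum_{k\ge2}\frac{\varphi(k)}k\sum_{v,v'}v^{(k)}v'^{(k)}\psi_k(F_{vv'}).
\end{gather*}

\begin{theo}\label{all}
The series $y$ is the unique solution of $y=\alpha(F_y+E_0+yE_1)$, and the generating function of all combinatorial classes of rational vector fields is
\[
r=2F-y^2/\alpha+E_2+2yE_0+y^2E_1 .
\]
\end{theo}

\begin{proof}
A class with a distinguished block is a block with a class of branches assigned to each annular face. Count each such object as $\sum_{\phi\in\Aut}1/|\Aut|$. The identity automorphisms contribute $2F$.

An automorphism of a planar map of order $k\ge2$ is a rotation with exactly two fixed cells \cite{L}. As the edges are directed, these cells are vertices or faces. The quotient is again a block. Conversely, a block with an ordered pair of distinct vertices or faces has a $k$-fold cyclic cover branched over them. The cover is a block, and its deck group has $\varphi(k)$ generators. A branch cell of weight $v$ lifts to a cell of weight $v^{(k)}$, and a branch cell which is an annular face lifts to one carrying the same branch. All other weights are raised to the power $k$.

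We must divide by $2$ for the order of the pair and by $k$ for the deck group. Since blocks are counted by $2F$, the rotations contribute $E_2+2yE_0+y^2E_1$. For the root block of a branch one of the fixed cells is the unmatched face, and the same argument gives the equation for $y$. It determines $y$ by induction on the number of vertices.

Classes with a distinguished annulus are counted by $y^2/\alpha$. No automorphism reverses an edge of the tree of blocks, because the two sides of an annulus have different parities. So the quotient of this tree by all automorphisms is a tree, and has one more vertex than it has edges. Subtraction gives $r$.
\end{proof}

\section{Closed Forms}\label{s4}

From now on $h=\alpha=t$ and $s=t^2$, so that $t$ records the dimension. We write $P=p^2$.

\subsection{Prescribed Poles}

Label the poles, of orders $n_1-1,\dots,n_k-1$, and distinguish one incoming separatrix at each. Let $c(n_1,\dots,n_k;t)$ count these labelled classes by dimension. Then $c(d-1;t)$ is the polynomial $c_d(t)$ of \cite{D}. Labelled data sets have no automorphisms, so the last proof gives, for every $k$,
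\begin{equation}\label{lab}
c(n_1,\dots,n_k;t)=n_1\cdots n_k\,\partial_{g_{n_1}}\cdots\partial_{g_{n_k}}\bigl(2F-y^2/t\bigr)\Big|_{g=0,\ w_m=1},
\end{equation}
where, for this formula only, $y$ solves $y=tF_y$. Put $x=t+t^2$, $\beta_{n,0}=1$ and
\[
\beta_{n,j}=\sum_{i=1}^j\binom{2n}i\binom{j-1}{i-1}x^i,\qquad
\lambda_n=\beta_{n,n}+2\sum_{j=1}^n\bigl((1-t^2)^j-1\bigr)\beta_{n,n-j}.
\]

\begin{theo}
For one pole, $c(n;t)={}_2F_1([-n,-2n];[2];x)$, as found in \cite{D}. For two poles,
\[
c(n_1,n_2;t)=\sum_{j=1}^{n_2}j\,\beta_{n_1,n_1+j}\,\beta_{n_2,n_2-j}+\frac t2\,\lambda_{n_1}\lambda_{n_2}.
\]
\end{theo}

\begin{proof}
At $g=0$, $y=0$, $w_m=1$ we have $M=p/(P-1)$, $X=p+xM$ and $B=p+t^2M$. Integration by parts gives
\[
W_n=\frac{\Res X^{2n+1}dp}{(2n+1)x}=\sum_{j}\frac1{j+1}\binom{2n}j\binom njx^j,
\]
which is the first formula. By \eqref{lab}, \eqref{mixed} and Lemma \ref{var}, the second count is
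\[
\tfrac12\Res X^{2n_1}d[X^{2n_2}]_++\tfrac t2\Res X^{2n_1}\frac{dB}B\cdot\Res X^{2n_2}\frac{dB}B .
\]
Now substitute $X^{2n}=\sum_j\beta_{n,j}P^{n-j}$ and $pB'/B=1+2\sum_{j\ge1}((1-t^2)^j-1)P^{-j}$.
\end{proof}

\subsection{The Complete Problem}\label{finite}

After all derivatives have been taken, put $g_1=0$, $g_n=1$ for $n\ge2$, and $w_m=z^m$. Then $r=\sum_dr_d(t)z^d$, where $r_d(t)=\sum_qr_{d,q}t^q$, and
\[
V'(X)=\frac{X}{1-X^2}-X,\qquad G(A)=\frac{zA}{A^2-z}.
\]
This substitution is legitimate because \eqref{sys} is homogeneous when $p,g_n,w_m,y$ have degrees $1,2-2n,2m,2$. The coefficient of each $z^iy^j$ becomes a Laurent series in $p$, and \eqref{sys} still determines these coefficients recursively.

Let $\mathbf u=(\mu,\kappa,\nu,\tau)$ and put
\[
K=\frac{\mu p}{1-\kappa P}-p,\qquad L=\frac{\nu p}{P-\tau}.
\]
Define $B,X,A,M,N$ from $K$ and $L$ as before, taking Laurent expansions and residues on the circle $|\kappa P|=3/20$. Put $a=A/p$, $b=B/p$, and let $R$ be the coefficient of $1/p$ in $X$. A prime denotes $d/dp$. The even functions $a,b,X',A'$ are written as functions of $P$. Consider the equations
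\begin{equation}\label{four}
X(\kappa^{-1/2})=1,\qquad \mu X'(1/\kappa)=\kappa,\qquad \tau a(\tau)^2=z,\qquad \nu A'(\tau)=z,
\end{equation}
and the functions
\begin{gather*}
\Theta=\tfrac12\log\kappa-R+z-z\log a(\tau)-\Bigl[\frac t2M^2+\frac{t^2}2N^2+y\log b\Bigr]_0-\frac1{t^2}\Res B\log(b/a)\,dA,\\
I=\Res U(X)M\,dX,\qquad U(X)=\sum_{n\ge2}\frac{n-1}{2n}X^{2n}.
\end{gather*}

\begin{theo}\label{five}
Let $t$ be near $1$ and $z,y$ near $0$. Then \eqref{four} has a unique solution near $\mathbf u=(1,1,0,0)$, and for it $F_y=\Theta$. The generating function of branches satisfies
\begin{equation}\label{fifth}
y=t(\Theta+E_0+yE_1),
\end{equation}
and
\begin{equation}\label{rooted}
\sum_d(d-2)r_d(t)z^d=2I+(z\partial_z-2)E_2+2y(z\partial_z-1)E_0+y^2z\partial_zE_1 .
\end{equation}
\end{theo}

\begin{proof}
At $z=y=0$ the Jacobian of \eqref{four} is triangular and invertible. By Rouch\'e's theorem, $X^2=1$ has just two solutions outside the circle and $A^2=z$ has just two inside. The equations \eqref{four} say that $K$ has the polar parts of $V'(X)$ outside the circle, and $L$ those of $G(A)$ inside. So we have a solution of \eqref{sys}, and by uniqueness it is the formal one.

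The function $(1-X^2)/(1-\kappa P)$ is holomorphic and non-zero outside the circle, with value $1/\kappa$ at infinity. Hence
\begin{equation}\label{V0}
[V(X)]_0=\tfrac12\log\kappa-R .
\end{equation}
The terms of $S$ containing the $w_m$ add up to $-\frac z2\log((A^2-z)/P)$. In the same way, their constant term is $-\frac z2\log(z/\tau)=-z\log a(\tau)$. Thus $F_y=\Theta$, and \eqref{fifth} follows from Theorem \ref{all}.

Euler's formula for a block gives $zF_z+yF_y-2F=\sum_n(n-1)g_nF_{g_n}=I$. The expression for $r$ in Theorem \ref{all} is stationary in $y$. Applying $z\partial_z-2$ to it and eliminating $F_y$ gives \eqref{rooted}.
\end{proof}

The $E_i$ involve only series evaluated at $(z^k,t^k)$ with $k\ge2$, so they act as known terms in \eqref{fifth}. For $t=1$, expansion gives
\[
y=4z^2+92z^3+\cdots,\qquad r_3=11,\quad r_4=205,\quad r_5=6699 .
\]

We shall also need the partial derivatives in $z$ and $y$, taken as independent variables. By Lemma \ref{var}, \eqref{dJ} and the rule for differentiating $[S]_0$,
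\begin{equation}\label{ders}
\begin{gathered}
\Omega_y=\Bigl[\frac{dB}B\Bigr]_-,\qquad
\Omega_z=\Bigl(\frac p{P-\tau}+\frac{\nu p}{a(\tau)(P-\tau)^2}\Bigr)dp,\\
I_y=\Res U(X)\Omega_y,\qquad I_z=\Res U(X)\Omega_z,\\
F_{yy}=-[\log b]_0-\Res\bigl(1+\log(b/a)\bigr)(\Omega_y-dB/B),\\
F_{yz}=\tfrac12-\log a(\tau)+\frac{a(\tau)}{2A'(\tau)}-\Res\bigl(1+\log(b/a)\bigr)\Omega_z .
\end{gathered}
\end{equation}
We only use that these are analytic functions of $(\mathbf u,y,t)$. Note also that
\[
R=\tfrac12[X^2]_0=F_{g_1w_1},\qquad F_{w_1w_1}=-\log A'(0).
\]

\section{Asymptotic Behavior}\label{s5}

Let $\rho$ be the radius of convergence of $\sum r_dz^d$. Adding an edge across each annulus turns a data set into a decorated planar map of size $O(d)$, so $\rho>0$. The polynomial case shows that $\rho<1$.

An unmatched face can be declared a center, and a small $H$-loop around an unmatched face can be inserted in any non-annular face. Hence $y$ also has radius $\rho$. A marked point can be added to a portrait in $O(d)$ ways, one for each zone or separatrix. So the series whose $\psi_k$-images occur in the $E_i$ have radius at least $\rho$, and they have no constant term. Since $q=O(d)$, the $E_i$ are analytic near $\{|z|\le\rho\}\times\{t=1\}$.

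We shall use Pringsheim's theorem in the following form. A series with non-negative coefficients which is analytic at $0$ and continues analytically along $[0,z_1)$ converges there.

\subsection{The Simplified Problem}

Let $t=1$. We follow the solution of \eqref{four} and \eqref{fifth} along the positive real axis and show that it ends at a simple fold. It will stay in the region
\begin{equation}\label{box}
1\le\mu\le\tfrac54,\quad \kappa\ge1,\quad 0<\nu\le\tfrac32\tau,\quad \kappa\tau\le\tfrac1{10},\quad 0\le y\le\tfrac35\nu,\quad \kappa y\le\tfrac1{60}.
\end{equation}
Write $\zeta=\kappa P$ and $f(\zeta)=(1+\zeta)/(1-\zeta)^2$.

\begin{lem}\label{signs}
Assume \eqref{box}.

{\rm(a)} For $|P|>\tau$ we have $X=p+\sum_{j\ge0}R_jp^{-2j-1}$, where
\[
2\nu\le R_0=R\le2\nu+\tfrac43y,\qquad R_1\le2\nu\tau,\qquad 0<R_j\le4\nu\tau^j .
\]
On $(\tau,\infty)$ the function $X'$ has positive first and negative second derivative in $P$. It has a zero $P_*>R$ there, and no other zero in $|P|\ge P_*$.

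{\rm(b)} There are $0<\ell<8/3$ and $0\le\epsilon\le\frac{16}9\kappa y<0.03$ such that
\[
a=3-\frac{2\mu}{1-\zeta}+\frac{\epsilon\mu}{1-\ell\zeta},\qquad A'=3-2\mu f(\zeta)+\epsilon\mu f(\ell\zeta).
\]
On $|\zeta|\le3/20$ the function $A'$ is injective and $\operatorname{Re}a>0$. On $0\le\zeta\le3/20$ its first and second derivatives in $\zeta$ are negative.
\end{lem}

\begin{proof}
The function $b=2-\mu/(1-\kappa P)+\nu/(P-\tau)$ decreases between its poles, and $b(-\tau)>0$. So its zeros satisfy $-\tau<P_-<\tau<P_+<1/\kappa$. From $b(P_+)=0$ we get $\kappa P_+>1-\mu/2\ge3/8$. We have
\[
\frac1b=\frac12+\frac{\beta_-}{P_--P}+\frac{\beta_+}{P_+-P},\qquad
\frac1{\beta_\pm}=\frac{\mu\kappa}{(1-\kappa P_\pm)^2}+\frac\nu{(P_\pm-\tau)^2}.
\]
Hence $\beta_+<\mu/(4\kappa)$ and
\[
\beta_-<\frac{(\tau-P_-)^2}\nu=\frac{\tau-P_-}{2-\mu/(1-\kappa P_-)}<\frac{2\tau}{2-25/18}<\frac{10}3\tau ,
\]
so that $y\beta_-<2\nu\tau$. Now $R=2\nu+y(\frac12+\beta_+/P_+)$, and $R_j=2\nu\tau^j-y\beta_-P_-^{j-1}$ for $j\ge1$. This proves the bounds in (a). The rest of (a) follows from $X'=1-\sum(2j+1)R_jP^{-j-1}$, which tends to $-\infty$ as $P\downarrow\tau$.

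The formulas in (b) hold with $\ell=1/(\kappa P_+)$ and $\epsilon=y\beta_+/(\mu P_+^2)$. On the disc, $|\ell\zeta|\le2/5$ and $\operatorname{Re}a\ge3-\frac52\cdot\frac{20}{17}>0$. The Taylor coefficients of $f=1+3\zeta+5\zeta^2+\cdots$ are positive. So, with derivatives of $f$ taken in $\zeta$,
\begin{gather*}
2\operatorname{Re}f'(\zeta)\ge2\bigl(6-f'(\tfrac3{20})\bigr)>1.7,\qquad \epsilon\ell f'(\tfrac25)<1.3,\\
2f''(\zeta)\ge20\ \text{ for }\zeta\ge0,\qquad \epsilon\ell^2f''(\tfrac25)<18 .
\end{gather*}
Thus $\operatorname{Re}\partial_\zeta A'<0$ on a convex set, which implies injectivity, and $\partial_\zeta^2A'<0$ on the interval.
\end{proof}

Call a real point $(\mathbf u,y,z)$ \emph{admissible} if it satisfies \eqref{four}, \eqref{box} and
\begin{equation}\label{sub}
\kappa P_*\le3/20,\qquad A'(P_*)\ge0 .
\end{equation}
At such a point $A'$ has no zero in $|P|\le P_*$, except possibly a simple zero at $P_*$. Indeed, its zeros in the disc of Lemma \ref{signs}(b) are real by injectivity. On the circle $|\zeta|=3/20$ the functions $\log a$ and $\log b$ are single-valued. Also $|X|<1$ there, because $X$ has non-negative coefficients and increases on $P_*\le P\le1/\kappa$. So all the formulas of Subsection \ref{finite} are analytic near an admissible point.

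\begin{lem}\label{comb}
Suppose that $y(z)$ converges on $[0,z_1)$ and that $\mathbf u(z)$ continues analytically through admissible points on $(0,z_1)$. Then on this interval
\begin{gather}
y\le\tfrac12\log\kappa-R+\frac{z^2}{1-z}+\frac{2yz^2}{1-z^2},\label{yineq}\\
0\le F_{yy}+E_1\le\frac{\log2}{1-z}.\label{H2}
\end{gather}
\end{lem}

\begin{proof}
By Pringsheim's theorem we may compare series coefficientwise. Declaring a marked annular face non-annular gives $F_{g_ny}\le F_{g_nw_1}$ and $F_{yy}\le F_{w_1w_1}=-\log A'(0)$. Here $A'(0)\ge3-2\mu\ge\frac12$. The series $F_{yy}$ has no constant term, so $\psi_k(F_{yy})\le z^{k-1}F_{yy}$. This proves \eqref{H2}.

The symmetries of the root block of a branch, with its attached branches, form a cyclic group. It acts freely on all vertices but at most one. So its order is at most the number of vertices, unless there is a single vertex and the group is non-trivial. By \eqref{mixed}, the branches which are not of this exceptional kind contribute at most
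\[
\sum_ng_nF_{g_ny}\le\sum_ng_nF_{g_nw_1}=[V(X)]_0,
\]
which is given by \eqref{V0}. An exceptional branch is a $k$-fold cover, $k\ge2$, of a branch whose root block has one vertex. Such quotients contribute $z+y$ if this vertex is a marked point, and at most $y$ otherwise. Finally, as $y$ has order $2$,
\[
\sum_{k\ge2}\bigl(z^k+2y(z^k)\bigr)\le\frac{z^2}{1-z}+\frac{2y(z)z^2}{1-z^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{strict}
At an admissible point with $y>0$ satisfying \eqref{yineq}, all the inequalities in \eqref{box} and \eqref{sub} are strict, except possibly $A'(P_*)\ge0$. Moreover $\kappa\le\mu$ and $z<\nu\le0.039$.
\end{lem}

\begin{proof}
Put $\zeta_*=\kappa P_*$ and $\eta=\sum R_j\kappa^{j+1}>\kappa R$. By \eqref{four}, $\kappa=(1+\eta)^2$ and $\kappa/\mu=1-\sum(2j+1)R_j\kappa^{j+1}$. The last sum is at least $\eta$, and it is at most $\zeta_*$ because $X'(P_*)=0$. Hence
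\[
(1+\eta)^3\le\mu\le\frac{(1+\zeta_*)^2}{1-\zeta_*}.
\]
In particular $1<\kappa<\mu$, $\eta<0.078$ and $\kappa\nu\le0.039$.

At $\zeta=3/20$ we have $A'\le3-2f(\frac3{20})+0.03f(\frac25)<0$, so $\zeta_*<3/20$. If $\mu=5/4$, the last display forces $\zeta_*>3/40$. But then at $\zeta=3/40$ we have $A'\le3-\frac54\bigl(2f(\frac3{40})-0.03f(\frac15)\bigr)<0$, contradicting \eqref{sub}. So $\mu<5/4$.

Next, $\mu-1\ge3\eta\ge10\kappa y$, so $A'(0)=3-2\mu+\epsilon\mu<1$. Since $a(\tau)=\int_0^1A'(\tau u^2)\,du$, we get
\[
0<A'(\tau)\le a(\tau)\le A'(0)<1 .
\]
This gives $z<\nu$. By concavity, $A'(\tau)\ge(1-\tau/P_*)a(\tau)$. As $\tau a(\tau)^2=\nu A'(\tau)$ and $P_*>2\nu$, it follows that $\tau>\nu(1-\tau/P_*)>\nu-\tau/2$. So $\nu<\frac32\tau$.

Put $\theta=\kappa\tau$. On $[0,3/20]$ we have $\partial_\zeta a<-1.75$. Hence $A'(\tau)\le a(\tau)-3.5\,\theta\le a(\tau)^2/(14\theta)$. This gives $\theta^2\le\kappa\nu/14$, so $\theta<0.053$.

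Lemma \ref{signs}(a) now gives $\eta\le\kappa R\bigl(1+\theta+2\theta^2/(1-\theta)\bigr)\le1.06\,\kappa R$. Therefore
\[
\tfrac12\log\kappa=\log(1+\eta)\le\frac\eta{\sqrt{1+\eta}}\le1.06\,R\sqrt\mu\le1.186\,R .
\]
The last two terms of \eqref{yineq} add up to at most $1.08z^2\le0.022R$, because $z\le R/2$ and $z\le0.039$. Thus $y\le0.21R$. Finally $\kappa y\le0.21\cdot0.078<1/60$ and $y\le0.21\cdot2.8\,\nu<\frac35\nu$.
\end{proof}

\begin{lem}\label{fold}
Consider an admissible point. If $A'(P_*)>0$, the Jacobian of \eqref{four} in $\mathbf u$ is invertible. If $A'(P_*)=0$, the nearby solutions of \eqref{four} form a manifold with analytic coordinates $(R,y,t)$. On it $z=Z(R,y,t)$, with $Z_R=0$ and $Z_{RR}\ne0$ at the given point.
\end{lem}

\begin{proof}
Put $p_1=\sqrt\tau$ and $p_2=\kappa^{-1/2}$. Then \eqref{four} reads $e(\mathbf u)=(z,\sqrt z,1,1)$, where
\[
e=\bigl(\nu A'(\tau),\ A(p_1),\ \mu X'(1/\kappa)/\kappa,\ X(p_2)\bigr).
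\]
Let $\delta$ be a tangent vector in $\mathbf u$, and put $\chi=2-y/B^2$. From $X+A=2B+y/B$ we get $X'+A'=\chi B'$ and $\delta X+\delta A=\chi\,\delta B$. Therefore
\[
\Psi:=B'\delta X-X'\delta B=A'\delta B-B'\delta A .
\]
Use the first expression outside the circle and the second inside. They show that $\Psi$ is odd, vanishes at infinity and has poles only at $\pm p_1,\pm p_2$. Computing the polar parts gives
\begin{equation}\label{Psi}
\Psi=\frac{p\,\delta e_1}{P-\tau}+\frac{2\nu p_1p\,\delta e_2}{(P-\tau)^2}-\frac{p\,\delta e_3}{P-1/\kappa}-\frac{2\mu p_2p\,\delta e_4}{\kappa(P-1/\kappa)^2}.
\end{equation}
So $\delta e=0$ if and only if $\delta B/B'=\delta X/X'=\delta A/A'$. The common value $\phi$ is odd and vanishes at infinity. By the location of the zeros of $X'$ and $A'$, it has no poles if $A'(P_*)>0$. Otherwise it has at most simple poles, at $P=P_*$. The map $\delta\mapsto\delta B$ is an isomorphism onto the odd rational functions which vanish at infinity and have at most double poles at $\pm p_1,\pm p_2$, and no other poles. This proves the first assertion.

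Let $A'(P_*)=0$. We have $b(P_*)>\frac12$, so $2B^2>P_*/2>y$ at $P_*$. Thus $\chi(P_*)>0$ and $B'(P_*)=0$. For $\phi=p/(P-P_*)$ there is then a tangent vector with $\delta B=\phi B'$. It satisfies $\delta X-\phi X'=\phi A'-\delta A$. The left side is holomorphic for $|P|\ge P_*$ and vanishes at infinity, and the right side is holomorphic for $|P|\le P_*$. So both sides vanish. Hence this vector spans the kernel of $de$, and $\delta R=1$.

For every tangent vector, $\Psi$ vanishes at $p_*=\sqrt{P_*}$. On the other hand, for $\delta e=\partial_z(z,\sqrt z,1,1)$ the right side of \eqref{Psi} takes a value $\Lambda>0$ at $p_*$. So this vector is not in the image of $de$. The implicit function theorem gives the coordinates $(R,y,t)$, and $Z_R=0$.

Let a dot denote $\partial_R$ on this manifold. Differentiate \eqref{Psi} along it and evaluate at $p_*$, where $X'=B'=\chi'=0$. We obtain
\[
\Lambda Z_{RR}=\dot X\dot B'-\dot B\dot X'=\frac{\dot X^2}{\chi}\Bigl(\frac{\dot A}{\dot X}\Bigr)'=\frac{\dot X^2}\chi\Bigl(\frac{A'}{X'}\Bigr)' .
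\]
Here $\dot X=\phi X'$ is non-zero at $p_*$. By l'H\^opital's rule, the last derivative has the sign of
\[
\partial_PX'\,\partial_P^2A'-\partial_PA'\,\partial_P^2X',
\]
which is negative by Lemma \ref{signs}.
\end{proof}

\begin{theo}\label{asym}
There is $C>0$ such that the number of combinatorial classes of rational vector fields of degree $d$ satisfies
\[
r_d=C\,d^{-7/2}\rho^{-d}\bigl(1+O(1/d)\bigr).
\]
The number $\rho$ is the first positive value of $z$ at which the solution of \eqref{four} and \eqref{fifth}, with $t=1$, satisfies $A'(P_*)=0$. Moreover there are functions $C(t)$ and $\rho(t)$, analytic near $1$, such that uniformly for complex $t$ near $1$
\begin{equation}\label{unif}
r_d(t)=C(t)\,d^{-7/2}\rho(t)^{-d}\bigl(1+O(1/d)\bigr).
\end{equation}
\end{theo}

\begin{proof}
\emph{The end of the real solution.} For small $z>0$ we have $\nu\sim\tau\sim z$, $y\sim4z^2$, $\mu>\kappa>1$ and $P_*=O(z)$. So the solution is admissible, with strict inequalities. Let $(0,z_*)$ be the largest interval on which $y$ converges and $\mathbf u$ continues analytically with these properties. Then $z_*\le\rho$.

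By Lemmas \ref{comb} and \ref{strict}, the solution is bounded and $\nu>z$. So it has an admissible limit point as $z\uparrow z_*$, which satisfies \eqref{yineq} and \eqref{H2}. At this point only the inequality $A'(P_*)\ge0$ can be an equality.

Write \eqref{fifth} as $y=tH$. On the solutions of \eqref{four} with $t$ fixed,
\[
dH=H_1\,dz+H_2\,dy,\qquad H_1=F_{yz}+\partial_zE_0+y\,\partial_zE_1,\qquad H_2=F_{yy}+E_1,
\]
with the analytic expressions \eqref{ders}. This identity holds near the origin, and persists by analytic continuation along the path and near the limit point. At the limit point $H_1\ge0$, and $H_2<1$ by \eqref{H2}.

Suppose that $A'(P_*)>0$ there. By Lemma \ref{fold} and the implicit function theorem, the solution continues analytically past $z_*$. By Pringsheim's theorem $y$ converges past $z_*$, contrary to the definition of $z_*$. Hence $A'(P_*)=0$.

\emph{The fold.} The series $R=F_{g_1w_1}$ has non-negative coefficients in $z$ and $y$. So $Z_y=-R_y/R_z\le0$ along the path, and also at the limit point. Thus $1-H_2-H_1Z_y>0$ there, and \eqref{fifth} can be solved for $y$ as an analytic function of $(R,t)$. On the resulting surface, for $t=1$,
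\[
\Bigl(1-\frac{H_1Z_y}{1-H_2}\Bigr)\frac{dz}{dR}=Z_R,\qquad (1-H_2)\frac{dy}{dR}=H_1\frac{dz}{dR}.
\]
At the limit point $dy/dR=0$, so $dz/dR$ has a simple zero by Lemma \ref{fold}. Consequently there is an analytic function $\rho(t)$, with $\rho(1)=z_*$, such that $\mathbf u$ and $y$ are analytic functions of $\sqrt{1-z/\rho(t)}$ and $t$. Moreover
\begin{equation}\label{blow}
dR/dz\to\infty\quad\text{as } z\uparrow z_*\qquad(t=1).
\end{equation}

Put $D=\sum d(d-2)r_d(t)z^{d-1}$, the derivative of \eqref{rooted}. By \eqref{ders} and $dy/dz=tH_1/(1-tH_2)$, it is an analytic function of $(\mathbf u,y,z,t)$ along the path and near its end. So near $(z_*,1)$,
\[
D=D_0(z,t)+D_1(z,t)\sqrt{1-z/\rho(t)}
\]
with $D_0,D_1$ analytic. The series $R$ counts classes with a marked point and a marked simple equilibrium point, with weights at most $1$. Hence $[z^{d-1}]R=O(d^2r_d)$. If $D_1(z_*,1)$ were $0$, then $\partial_zD$ would be bounded on $[0,z_*)$. So would $dR/dz$, contrary to \eqref{blow}. Therefore $D_1(z_*,1)\ne0$ and $z_*=\rho$.

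\emph{The other points of the circle.} Take a block with at least one edge and erase its legs, keeping the directions of the edges. These directions determine the parity of the number of legs in each corner. Legs may be put back in the non-annular corners in any way which respects the parities and leaves no vertex of degree $2$.

Put $\beta=1/(1-z)$. Each non-annular face has a factor $z$, and each corner with an odd number of legs has a factor $z^{1/2}$. In addition, a vertex with $c$ non-annular corners contributes $\beta^c$. The exception is a vertex which could end up with degree $2$. Then $c\le2$ and it contributes $\beta^c-1$, which is $0$, $z\beta$ or $z(\beta+\beta^2)$. Thus
\[
F=\sum_{n\ge2}\frac{z^{n+1}}{2n}+\sum_{i,j,l}c_{ijl}(t)\,z^i\beta^jy^l ,
\]
where $c_{ijl}$ is a polynomial with non-negative coefficients and degree at most $4(i+l)$, which vanishes unless $i\le5j$. For $t=1$ this series converges at $(z,y(z))$ when $0<z<\rho$.

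Let $|z_0|=\rho$ and $z_0\ne\rho$. Then $|1-z_0|^{-1}<(1-\rho)^{-1}$. Also $|y(z_0)|<y(\rho)<\infty$, since $y$ has positive coefficients at $z^2$ and $z^3$. The bounds on $i$ and on the degree show that, near $(z_0,y(z_0),1)$, the series is dominated termwise by its value at $(z_1,y(z_1),1)$ for some $z_1<\rho$. So $F$ is analytic there. By \eqref{H2}, $|F_{yy}+E_1|<1$ at this point. Hence $y$, and then $r$, extend analytically to a neighbourhood of $(z_0,1)$.

By compactness, for $t$ near $1$ the function $D$ is analytic in a fixed disc of radius greater than $\rho$, slit along $\rho(t)[1,\infty)$. The transfer theorem \cite[Chapter VI]{FS} gives
\[
[z^{d}]D=-\frac{D_1(\rho(t),t)}{2\sqrt\pi}\,d^{-3/2}\rho(t)^{-d}\bigl(1+O(1/d)\bigr),
\]
uniformly in $t$. This proves \eqref{unif} with $C(1)\ne0$, and $C=C(1)$ is positive because $r_d$ is.
\end{proof}

\subsection{The Complete Problem}

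\begin{theo}\label{clt}
The distribution $r_{d,q}/r_d$ has mean $\mathsf m d+O(1)$ and variance $\mathsf v d+O(1)$, where
\[
\mathsf m=-\frac{d}{du}\log\rho(e^u)\Big|_{u=0},\qquad
\mathsf v=-\frac{d^2}{du^2}\log\rho(e^u)\Big|_{u=0}>0 .
\]
After centering and normalization, it converges to the standard normal distribution.
\end{theo}

\begin{proof}
By the quasi-powers theorem \cite[Theorem IX.8]{FS}, a uniform estimate of the form \eqref{unif} implies the formulas for the mean and variance. It also implies the normal law if $\mathsf v\ne0$. Suppose that $\mathsf v=0$, so that the variance is bounded.

Call an edge \emph{free} if it borders no annular face. Condition on the class of the data set with the colours of the free edges forgotten, and let there be $k$ free edges. All $2^k$ colourings are allowed, and $q$ is a constant plus the number of $T$-edges. By Burnside's lemma, the uniform law on the orbits of colourings is a mixture of the uniform laws on the colourings fixed by one automorphism. Each of these has variance $\frac14\sum(\text{cycle length})^2\ge k/4$. Every $T$-edge is free. So the expected number of $T$-edges is bounded.

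Now take a class of degree $d$ with a marked simple equilibrium point, and insert a small $T$-loop in some corner of its face. This is an injection into the classes of degree $d+1$ with a marked $T$-edge, of which there are $O(r_{d+1})$. Adding a marked point, we obtain
\[
[z^{d-1}]R=O(d\,r_{d+1})=O(d^{-5/2}\rho^{-d}).
\]
Then $dR/dz$ is bounded on $[0,\rho)$, contrary to \eqref{blow}.
\end{proof}

An approximate solution of the equations gives $\rho\approx0.01027$ and $\mathsf m\approx2.3$. The growth rate is therefore about $97$, against $11.09$ for one pole \cite{D}. These decimal values are not certified, and no proof above depends on them.

\section{Alternative Counting Problems}\label{s6}

Theorem \ref{all} keeps all its variables separate. Other specializations count the classes with prescribed orders of the poles, multiplicities of the equilibrium points, and numbers of saddle connections, strips and annuli. For instance, $w_m=0$ for $m\ge2$ excludes multiple equilibrium points, and $\alpha=0$ excludes annuli. The estimates of Section \ref{s5} were made only for the family of all rational vector fields.

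We have not identified portraits which differ by a reflection or by reversal of time. Doing so would require the fixed points of these involutions to be counted as well.

\end{document}
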